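\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Freezing coefficients and Gysin maps]{Freezing coefficients and the functoriality of analytic Gysin maps on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

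\begin{abstract}
Albin, Banagl and Piazza attach a $\KK$-class to a fiber bundle with Witt fibers and prove that composition of bundles corresponds to the Kasparov product. Their theorem holds for all families of wedge Dirac-type operators satisfying the analytic Witt condition. We give a simpler proof in the same generality. We show that the domain of $|D|^{1/2}$ is locally the Sobolev space $H^{1/2}$. It follows that freezing the coefficients of $D$ at a point changes its bounded transform near that point by a small amount. After freezing, the bundle is a Riemannian product, where the positivity condition of Connes and Skandalis is evident.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation and main results}

The signature operator of an oriented Witt pseudomanifold $X$ of dimension $n$ determines a class $[D_X^\sign]$ in analytic K-homology \cite{MW,ALMP}. Its normalization $\sign_K(X)=2^{-\lfloor n/2\rfloor}[D^\sign_X]$ serves as an orientation once $2$ is inverted. In \cite{ABP}, Albin, Banagl and Piazza construct Gysin maps that preserve these orientations. For an oriented bundle $p:X\to Y$ with Witt fiber $W$ they use the vertical signature operators to define
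\[
\Sigma(p)=2^{-\lfloor \dim W/2\rfloor}[D^\sign_{X/Y}]\in \KK^{\dim W}(C_0(X),C_0(Y))[\tfrac12],
\qquad p^!=\Sigma(p)\otimes(-).
\]
Their central analytic result concerns fiber bundles of smoothly stratified spaces
\begin{equation}\label{tower}
X_1\xrightarrow{\;p_{12}\;}X_2\xrightarrow{\;p_{23}\;}X_3,\qquad p_{13}=p_{23}\circ p_{12}.
\end{equation}

\begin{thm}[{\cite[Theorem 5.16]{ABP}}]\label{thm:dirac}
Let $S$ and $T$ be the families of Dirac-type operators of vertical wedge Clifford modules for $p_{12}$ and $p_{23}$, and let $D$ be the induced family for $p_{13}$. If the three families satisfy the analytic Witt condition, then
\[
[D]=[S]\otimes[T]\quad\text{in }\KK^*(C_0(X_1),C_0(X_3)).
\]
\end{thm}

\begin{thm}[{\cite[Corollary 5.17]{ABP}}]\label{thm:sign}
If $p_{12}$ and $p_{23}$ are oriented bundles with Witt fibers, then
\[
[D^\sign_{X_1/X_3}]=\ell\,[D^\sign_{X_1/X_2}]\otimes[D^\sign_{X_2/X_3}],
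\]
where $\ell=2$ if both fibers have odd dimension and $\ell=1$ otherwise. Hence $\Sigma(p_{13})=\Sigma(p_{12})\otimes\Sigma(p_{23})$.
\end{thm}

When $X_3$ is a point, Theorem \ref{thm:sign} reads $p^!\,\sign_K(Y)=\sign_K(X)$. Theorem \ref{thm:dirac} also covers the spin Dirac operators considered in \cite{ABP}.

Formulas of this kind go back to Connes and Skandalis \cite{CS} for smooth manifolds and to Hilsum \cite{Hil89} for Lipschitz manifolds. The proof in \cite{ABP} verifies Kucerovsky's unbounded criterion \cite{Kuc}. This requires an inclusion of the domain of $D$ in that of $S$, and an estimate from \cite{KvS} for the anticommutator of the vertical and horizontal operators. That estimate is not available on the given domains, so the vertical family is first deformed, using the edge calculus of \cite{AGR}, until its domain is a fixed weighted Sobolev space.

Our proof uses no deformation, no domain inclusion and no anticommutator estimate. It rests on three observations.
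\begin{itemize}
\item The domain of a wedge Dirac-type operator $D$ varies with its coefficients, but the domain of $|D|^{1/2}$ does not: locally it is $H^{1/2}$.
\item Consequently, if the coefficients of two such operators are close near a point, then so are their bounded transforms. This follows from one resolvent integral.
\item With its coefficients frozen at a point, $D$ becomes $S_0\hot1+1\hot T_0$. For this operator the positivity condition of \cite{CS} holds exactly.
\end{itemize}
A partition of unity then finishes the argument.

\subsection{Organization of the paper}
{\bf Section \ref{sec:setting}} recalls the classes in the two theorems and the criterion of Connes and Skandalis. {\bf Section \ref{sec:freeze}} establishes the second observation and {\bf Section \ref{sec:kato}} the first. In {\bf Section \ref{sec:proof}} we prove the theorems.

\subsection{Further remarks}

\begin{remark}
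The techniques combined here have earlier sources. Freezing coefficients modulo compact operators is Simonenko's local principle \cite{Sim}. Local positivity conditions for the Kasparov product, in terms of anticommutators of unbounded operators, are due to van den Dungen \cite{vdD}. Lemma \ref{lem:integral} is a variant of the integral estimates of \cite{BJ,Les}. Selecting a self-adjoint extension by $H^{1/2}$ regularity is Nenciu's method for the Dirac--Coulomb operator \cite{Nen}. Induction on depth after a conformal change in one radial variable is used in \cite{ALMP}, and interpolation replaces microlocal analysis in \cite{HLV}, in both cases for essentially self-adjoint operators. The Neumann series in Lemma \ref{lem:dR} is modeled on Meyers' argument \cite{Mey}.
\end{remark}

\begin{remark}
From \cite{ABP} we take only the definitions of the objects in the two theorems. From \cite{AGR} we take the local form of a wedge Dirac-type operator, and the self-adjointness theorem on which those definitions rest. The other topics of \cite{ABP}, such as smooth atlases and the Siegel--Sullivan orientation, are not discussed here.
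\end{remark}

\subsection{Notation}
The words \emph{near} and \emph{locally} refer to the topology of the stratified space, so local bounds hold up to the singular strata. We write $W_\reg$ for the regular part of $W$ and $\res(W)$ for its resolution. For a self-adjoint operator $D$ and $L\ge1$ we put
\[
\|u\|_D=\|(1+|D|)^{1/2}u\|,\qquad \chi_L(t)=\tfrac2\pi\arctan(t/L).
\]

\section{Wedge Dirac-type operators and their KK-classes}\label{sec:setting}

\subsection{Vertical families}
Let $X\to Y$ be a bundle with fiber $W$ and a vertical wedge Clifford module $E$, as in \cite[\S5.2]{ABP}. In a local trivialization $W\times V$ we take $E$ to be pulled back from $\res(W)$ as a Hermitian bundle. The metric, the Clifford action and the connection are smooth on $\res(W)$ and are smooth stratified functions of $y\in V$. In particular they are continuous in $y$. Their derivatives along $V_\reg$, and the $V$-component of the connection form, are locally bounded for a wedge metric on $V$.

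On each fiber let $\rho$ be the minimum of $1$ and the distance to the singular set. It is locally comparable to a total boundary defining function. The {\bf vertical APS domain} of the Dirac-type operator $D$ on a fiber consists of those $u\in L^2$ with $Du\in L^2$ for which $\rho^{-1/2}u$ and $\rho^{1/2}\nabla u$ are locally square integrable.

A singular point $x_0$ of a fiber has a neighborhood in $\mathbb R^h\times C(Z)$ with $Z$ compact. Let $t_0=r$ be the radial variable, let $t_1,\dots,t_h$ be coordinates on the stratum, orthonormal at $x_0$, and let $c_j=\cl(dt_j)$ over $x_0$. We identify sections isometrically with $L^2(Z;E)$-valued functions of $t$. Freezing the coefficients of $D$ over $x_0$ then gives the {\bf normal operator}
\begin{equation}\label{normal}
D_0=\sum_{j=0}^h c_j\partial_{t_j}+r^{-1}D_Z .
\end{equation}
The boundary operator $D_Z$ is a wedge Dirac-type operator on $Z$ and anticommutes with every $c_j$; see \cite[Lemma 2.2]{AGR}. The {\bf analytic Witt condition} says that every $D_Z$ is invertible on its vertical APS domain. The condition passes from $D$ to $D_Z$, whose boundary operators are among those of $D$.

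Under this condition, an operator on a compact fiber is self-adjoint with compact resolvent \cite[Theorem 1]{AGR}. A family $D=(D_y)$ is an unbounded cycle on the Hilbert $C_0(Y)$-module $\cE$ of fiberwise $L^2$ sections, and this defines $[D]$. Non-compact fibers are allowed; all vertical metrics are then taken to be complete, as self-adjointness requires. We use two properties of unbounded cycles \cite{BJ}: each $\chi_L(D)$ is a Kasparov module representing $[D]$, and $a\,k(D)$ is compact for $a\in C_0(X)$ and $k\in C_0(\mathbb R)$.

An ungraded Clifford module is replaced as usual by a graded one with a right action of $\mathbb Cl_1$. This only tensors the coefficient algebras with Clifford algebras, for which all our operators are linear, and we omit it from the notation.

Suppose now that the fibers are oriented Witt spaces, and let $\bar d$ be the closure of $d$ on compactly supported forms on the regular part. The signature operators with the {\bf de Rham domain} $\dom\bar d\cap\dom\bar d^*$ define the class $[D^\sign_{X/Y}]$. It is the same for all vertical metrics locally quasi-isometric to wedge metrics, because $\bar d$ is; see \cite[\S6]{Hil85} and \cite[\S6.2]{ALMP}. By shrinking the links one obtains {\bf adapted} metrics, for which $d+d^*$ satisfies the analytic Witt condition and is essentially self-adjoint \cite[Theorem 1.1, Proposition 5.4]{ALMP}. For these the de Rham and vertical APS domains agree.

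\subsection{The induced family}
Consider \eqref{tower}, with vertical metrics $g_{12},g_{23}$ and Clifford modules $E_{12},E_{23}$. Locally $X_1$ is $W\times V\times O$, where $W$ is the fiber of $p_{12}$, $V$ is open in the fiber of $p_{23}$, and $O$ is open in $X_3$.

The induced metric $g_{13}=g_{12}\oplus p_{12}^*g_{23}$ is formed using a smooth connection for $p_{12}$. A vector $f$ on $V$ has horizontal lift $f+A(f)$. Here $A$ is a wedge one-form on $V$, depending continuously on $z\in O$, with values in the {\bf stratified vector fields} on $W$. These are the smooth vector fields on $\res(W)$ whose local flows are fibered diffeomorphisms. As in \cite{ABP}, the curvature $dA+\frac12[A,A]$ is locally bounded. Any connection patched together from trivializations by a partition of unity has these properties.

The induced module is $E_{13}=E_{12}\hot p_{12}^*E_{23}$. Its Clifford connection differs from the tensor product connection by a term linear in the curvature and in the second fundamental form of the fibers \cite[Proposition 10.12]{BGV}, and both are locally bounded. So if $f_a$ is an orthonormal frame on $V_\reg$ with dual frame $f^a$, then in the trivialization
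\begin{equation}\label{total}
D=S\hot1+1\hot T+\sum_a\cl(f^a)\nabla_{A(f_a)}+R,
\end{equation}
with $R$ a locally bounded endomorphism. By Fubini's theorem the three Hilbert modules satisfy $\cE_{13}=\cE_{12}\hot_{C_0(X_2)}\cE_{23}$.

\subsection{The Kasparov product}
For $\xi\in\cE_{12}$ define $J_\xi:\cE_{23}\to\cE_{13}$ by $J_\xi e=\xi\hot e$.

\begin{thm}[{Connes--Skandalis \cite[Theorem A.3]{CS}}]\label{thm:CS}
Let $F_{12},F_{23},F_{13}$ be self-adjoint operators making $\cE_{12},\cE_{23},\cE_{13}$ into Kasparov modules. Then $[F_{13}]=[F_{12}]\otimes[F_{23}]$ provided that
\begin{enumerate}
\item[(i)] $F_{13}J_\xi-(-1)^{|\xi|}J_\xi F_{23}$ is compact for every homogeneous $\xi$, and
\item[(ii)] $a\big((F_{12}\hot1)F_{13}+F_{13}(F_{12}\hot1)\big)a^*\ge0$ modulo compact operators for every $a\in C_0(X_1)$.
\end{enumerate}
\end{thm}

\section{Freezing coefficients}\label{sec:freeze}

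\subsection{Sobolev spaces}
Let $U$ be a relatively compact open subset of a fiber. Define $H^1(U)$ as the completion of the test sections $C_c^\infty(U_\reg;E)$ in the norm
\[
\|u\|_1^2=\|\nabla u\|^2+\|u/\rho\|^2 .
\]
It contains every section of finite norm with compact support in $U$, as one sees by cutting off at $\rho\sim\delta$ and letting $\delta\to0$. Let $\Lambda\ge1$ be the self-adjoint operator with domain $H^1(U)$ and $\|\Lambda u\|=\|u\|_1$. The spaces $H^{\pm1/2}(U)$ are given by the norms $\|u\|_{\pm1/2}=\|\Lambda^{\pm1/2}u\|$.

We use three standard consequences of the three lines theorem (see \cite{Ste} and \cite[Proposition A.1]{Les}). They hold for any self-adjoint $\Lambda,\Lambda'\ge1$.
\begin{enumerate}
\item[(I1)] If $\|J\|\le a$ and $\|\Lambda Ju\|\le b\|\Lambda'u\|$, then $\|\Lambda^{1/2}Ju\|\le\sqrt{ab}\,\|\Lambda'^{1/2}u\|$.
\item[(I2)] If $B$ is symmetric and $\|Bu\|\le b\|\Lambda u\|$, then $|\ip v{Bu}|\le b\|\Lambda^{1/2}v\|\|\Lambda^{1/2}u\|$.
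\item[(I3)] Let $J_\zeta$ be uniformly bounded and strongly continuous for $0\le\operatorname{Re}\zeta\le1$, and holomorphic inside. If $\|\Lambda J_{1+i\tau}u\|\le C(1+|\tau|)\|\Lambda'u\|$, then $\|\Lambda^{1/2}J_{1/2}u\|\le C'\|\Lambda'^{1/2}u\|$.
\end{enumerate}

A {\bf cutoff} is a continuous, compactly supported function with values in $[0,1]$ that is uniformly Lipschitz along the fibers. By (I1), cutoffs act boundedly on $H^{1/2}$.

\begin{defn}
A self-adjoint extension of an operator $D$ on a fiber is {\bf admissible} if, for every $U$, each cutoff $\theta$ supported in $U$ maps its domain into itself and into $H^{1/2}(U)$. It satisfies {\bf Kato's inequality} if for all such $\theta$
\begin{equation}\label{K}
\|\theta u\|_{1/2}\le C_\theta\|u\|_D,\qquad u\in\dom D.
\end{equation}
\end{defn}

By a partition of unity, it is enough to check \eqref{K} near each point. For an admissible extension, (I1) gives
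\begin{equation}\label{easy}
\|u\|_D\le C\|u\|_{1/2}\quad(u\in H^{1/2}(U)),\qquad \|\theta u\|_D\le C_\theta\|u\|_D\quad(u\in\dom D),
\end{equation}
with constants that are locally uniform in a family. By (I2), $D:H^{1/2}\to H^{-1/2}$ is continuous, and test sections are dense in $H^{1/2}$. \emph{Local identities between pairings that involve one derivative therefore extend from test sections to admissible domains.}

\subsection{Comparing bounded transforms}

\begin{lemma}\label{lem:integral}
Let $D,D'$ be self-adjoint operators on Hilbert spaces, and let $J$ be a bounded operator with
\[
|\ip{Dv}{Ju}-\ip v{JD'u}|\le\eps\|v\|_D\|u\|_{D'}+C\|v\|\|u\|,\qquad v\in\dom D,\ u\in\dom D'.
\]
Then $\|\chi_L(D)J-J\chi_L(D')\|\le\eps+(\eps+C)/L$.
\end{lemma}

\begin{proof}
We have $\chi_L(t)=\frac1\pi\int_{|\lambda|\ge L}(t+i\lambda)^{-1}d\lambda$ as a principal value. For arbitrary $u,v$ put $v_\lambda=(D-i\lambda)^{-1}v$ and $u_\lambda=(D'+i\lambda)^{-1}u$. Then
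\[
\ip v{(\chi_L(D)J-J\chi_L(D'))u}=\frac1\pi\int_{|\lambda|\ge L}\big(\ip{v_\lambda}{JD'u_\lambda}-\ip{Dv_\lambda}{Ju_\lambda}\big)\,d\lambda .
\]
The spectral theorem gives
\[
\int_{|\lambda|\ge L}\|v_\lambda\|^2d\lambda\le\tfrac2L\|v\|^2,\qquad
\int_{|\lambda|\ge L}\|v_\lambda\|_D^2\,d\lambda\le(\pi+\tfrac2L)\|v\|^2,
\]
and likewise for $u$. Now apply the hypothesis and the Cauchy--Schwarz inequality.
\end{proof}

Let $(D_y)$ be a family on $X\to Y$ and let $x_0\in X$. Trivialize a neighborhood of $x_0$ with fiber $U$. After multiplying sections by the square root of a ratio of volume densities, all the $D_y$ act symmetrically in one space $L^2(U)$. The $H^1$ norms of the fibers are uniformly equivalent, and we fix one of them.

\begin{defn}
A symmetric first order operator $D_0$ on $U_\reg$ is a {\bf model} for the family at $x_0$ if, for each $\eps>0$, there are a constant $C$ and a neighborhood of $x_0$ in $X$ on which
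\begin{equation}\label{model}
|(D_y-D_0)u|\le\eps\big(|\nabla u|+|u|/\rho\big)+C|u| .
\end{equation}
\end{defn}

\begin{lemma}\label{lem:small}
Let $D_0$ be a model at $x_0$ for a family of admissible operators.
\begin{enumerate}
\item Given $\eps>0$, every cutoff $\eta$ supported close enough to $x_0$ satisfies, for all $y$,
\[
|\ip v{\eta(D_y-D_0)\eta u}|\le\eps\|v\|_{1/2}\|u\|_{1/2}+C_\eta\|v\|\|u\| .
\]
\item Suppose that all test sections supported near $x_0$ satisfy
\begin{equation}\label{G}
\|u\|_{1/2}\le C\big(\|D_0u\|_{-1/2}+\|u\|\big).
\end{equation}
Then \eqref{K} holds for $D_y$, uniformly in $y$, for all cutoffs supported near $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{model} we may assume that the symmetric operator $B=\eta(D_y-D_0)\eta$ satisfies $\|Bu\|\le\frac\eps2\|\Lambda u\|+C\|u\|$. Let $\Pi$ be the spectral projection of $\Lambda$ for $[2C/\eps,\infty)$. Then $\|\Pi B\Pi u\|\le\eps\|\Lambda u\|$, so (I2) applies to $\Pi B\Pi$. The remainder $B(1-\Pi)+(1-\Pi)B\Pi$ has norm at most $4C$.

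(2) Apply (1) with $\eps$ small and $\eta=1$ near $x_0$. For $w$ supported near $x_0$ it gives
\[
\|(D_y-D_0)w\|_{-1/2}\le\eps\|w\|_{1/2}+C\|w\| .
\]
Thus \eqref{G} holds with $D_y$ in place of $D_0$. By density it holds for $w=\theta u$ with $u\in\dom D_y$. For a test section $v$, \eqref{easy} gives
\[
|\ip v{D_yw}|\le\|v\|_{D_y}\|w\|_{D_y}\le C\|v\|_{1/2}\|u\|_{D_y}.
\]
Hence $\|D_yw\|_{-1/2}\le C\|u\|_{D_y}$, and \eqref{K} follows.
\end{proof}

\begin{prop}[Freezing]\label{prop:freeze}
Let $D_0$ be a model at $x_0$ for a family of admissible operators. Suppose that $D_0$ extends to a self-adjoint operator, on a space containing $U$, that satisfies Kato's inequality. Given $\eps>0$, every cutoff $\eta$ supported close enough to $x_0$ satisfies
\[
\sup_y\|\chi_L(D_y)\eta^2-\eta^2\chi_L(D_0)\|\le\eps\qquad\text{for all large }L.
\]
\end{prop}

\begin{proof}
Fix a cutoff $\theta$ equal to $1$ near $x_0$. If $u$ is a test section supported near $x_0$ and $w=\operatorname{sgn}(D_0)u$, then by \eqref{K}
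\[
\|u\|_{D_0}^2-\|u\|^2=\ip{\theta w}{D_0u}\le C\|w\|_{D_0}\|D_0u\|_{-1/2}\le C\|u\|_{D_0}\|D_0u\|_{-1/2}.
\]
Since $\|u\|_{1/2}\le C\|u\|_{D_0}$, this proves \eqref{G}. By Lemma \ref{lem:small}(2), after shrinking the support of $\theta$, \eqref{K} holds with one constant $C_\theta$ for $D_0$ and for all the $D_y$.

Now let $\eta$ be supported in the interior of $\{\theta=1\}$. The operator $D_y\eta^2-\eta^2D_0$ differs from $\eta(D_y-D_0)\eta$ by a bounded endomorphism. Given $\eps'>0$, Lemma \ref{lem:small}(1) shows that if the support of $\eta$ is small, then
\begin{align*}
|\ip{D_yv}{\eta^2u}-\ip v{\eta^2D_0u}|&\le\eps'\|\theta v\|_{1/2}\|\theta u\|_{1/2}+C_\eta\|v\|\|u\|\\
&\le\eps'C_\theta^2\|v\|_{D_y}\|u\|_{D_0}+C_\eta\|v\|\|u\|
\end{align*}
for $v\in\dom D_y$ and $u\in\dom D_0$. Choose $\eps'$ with $\eps'C_\theta^2<\eps$ and apply Lemma \ref{lem:integral}.
\end{proof}

\section{The analytic Witt condition and Kato's inequality}\label{sec:kato}

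\begin{prop}\label{prop:kato}
Let $D$ be a wedge Dirac-type operator on a single fiber, satisfying the analytic Witt condition. With its vertical APS domain, $D$ is admissible and satisfies Kato's inequality.
\end{prop}

\begin{proof}
Cutoffs plainly preserve the domain. If $u$ is in the domain, then $v=\rho^{-1/2}u$ and $\rho\nabla v$ are square integrable over $U$. For all such $v$ we have
\[
\|\theta\rho^{1+i\tau}v\|_1\le C(1+|\tau|)\big(\|\rho\nabla v\|+\|v\|\big).
\]
So (I3), applied to $J_\zeta=\theta\rho^\zeta$, shows that $\theta u=J_{1/2}v\in H^{1/2}(U)$. Thus $D$ is admissible.

We prove \eqref{K} by induction on depth. Near a regular point, elliptic regularity makes $\theta:\dom D\to H^1$ bounded, and (I1) applies. At a singular point $x_0$ the normal operator \eqref{normal} is a model for $D$. Indeed, the coefficients of $\rho(D-D_0)$ with respect to $\rho\nabla$ and $1$ tend to zero at $x_0$, by continuity on the resolution. By Lemma \ref{lem:small}(2) it suffices to prove \eqref{G}. We do this by passing to the product of hyperbolic space with the link.

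On $L^2(\{r>0\},dt;L^2(Z;E))$ we have
\[
\widetilde D:=r^{1/2}D_0r^{1/2}=Q+D_Z,\qquad Q=r^{1/2}\Big(\sum_jc_j\partial_{t_j}\Big)r^{1/2}.
\]
The eigenspaces of $D_Z^2$ are finite dimensional and invariant under $D_Z$ and the $c_j$. On functions with values in one of them, $Q$ is a Dirac operator for the complete metric $r^{-2}dt^2$. It is therefore essentially self-adjoint, and it anticommutes with $D_Z$. Hence $\widetilde D$ has a self-adjoint realization with $\widetilde D^2=Q^2+D_Z^2$.

Let $\Lambda_Z$ be the operator $\Lambda$ of the link, and define $\Lambda_{\mathbb H}\ge1$ by $\|\Lambda_{\mathbb H}v\|^2=\|r\partial v\|^2+\|v\|^2$, where $\partial$ is the gradient in $t$. For compactly supported $v$,
\[
\|\partial(rv)\|=\Big\|\sum_jc_j\partial_{t_j}(rv)\Big\|=\|Qv+\tfrac12c_0v\| .
\]
By (I1), this gives $\Lambda_{\mathbb H}\le C(1+|Q|)$ as quadratic forms. By induction, $\Lambda_Z\le C(1+|D_Z|)$. Since $D_Z$ is invertible, we obtain
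\[
\widetilde\Lambda:=\Lambda_{\mathbb H}+\Lambda_Z\le C|\widetilde D| .
\]
This also gives $|\widetilde D|^{-1}\le C\widetilde\Lambda^{-1}$. Consequently every test section $v$ satisfies
\begin{equation}\label{hyp}
\|\widetilde\Lambda^{1/2}v\|\le C\big\||\widetilde D|^{-1/2}\widetilde Dv\big\|\le C\|\widetilde\Lambda^{-1/2}\widetilde Dv\| .
\end{equation}

In the chart, $\|u\|_1$ is equivalent to $\|\partial u\|+\|r^{-1}\Lambda_Zu\|$. Fix a cutoff $\theta$ equal to $1$ near $x_0$. Then
\[
\|\theta r^{1+i\tau}v\|_1\le C(1+|\tau|)\|\widetilde\Lambda v\|,
\]
so by (I3) the map $J=\theta r^{1/2}$ is bounded from $\dom\widetilde\Lambda^{1/2}$ to $H^{1/2}(U)$. Dually, $\|\widetilde\Lambda^{-1/2}J^*f\|\le C\|f\|_{-1/2}$. If $u$ is a test section supported near $x_0$ and $v=r^{-1/2}u$, then $u=Jv$ and $\widetilde Dv=J^*D_0u$. Thus \eqref{hyp} gives $\|u\|_{1/2}\le C\|D_0u\|_{-1/2}$, which implies \eqref{G}.
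\end{proof}

\section{Functoriality for fibrations}\label{sec:proof}

In this section $S$ and $T$ satisfy the analytic Witt condition and carry their vertical APS domains.

\subsection{The product model}\label{sec:product}
Fix $x_0\in X_1$, lying over $y_0\in X_2$ and $z_0\in X_3$. Put $S_0=S_{y_0}$ and $T_0=T_{z_0}$. On the Riemannian product of the two fibers consider
\[
D_0=S_0\hot1+1\hot T_0 .
\]
We abbreviate the summands to $S_0$ and $T_0$. They anticommute, so $D_0$ is self-adjoint on the intersection of their domains and $D_0^2=S_0^2+T_0^2$. Write $\chi_L(t)=t\,g(t^2)$, where $g>0$. Both $S_0^2$ and $D_0^2$ commute with $S_0$ and with $D_0$, so
\begin{equation}\label{pos}
P^0_L:=\chi_L(S_0)\chi_L(D_0)+\chi_L(D_0)\chi_L(S_0)=2S_0^2\,g(S_0^2)\,g(D_0^2)\ge0 .
\end{equation}

On a product $U_1\times U_2$ of open subsets of the two fibers, $\rho$ is comparable to the minimum of the functions $\rho$ of the factors. So $\Lambda$ is comparable to $\Lambda_{U_1}+\Lambda_{U_2}$. Since $|S_0|+|T_0|\le2|D_0|$, Proposition \ref{prop:kato} for $S_0$ and $T_0$ gives \eqref{K} for $D_0$ and products of cutoffs. Thus \emph{$D_0$ satisfies Kato's inequality}.

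\begin{lemma}\label{lem:gauge}
The trivialization near $x_0$ can be chosen so that $|A|\le C\operatorname{dist}(\cdot,x_0)$ over $z_0$. In such a trivialization, $S_0$ is a model for $S$ at $x_0$, and $D_0$ is a model for $D$ at $x_0$.
\end{lemma}

\begin{proof}
Work over $z_0$, take for $V$ a conical neighborhood of $y_0$, and write $|y|$ for the distance to $y_0$. The dilations $\delta_s$, $0\le s\le1$, lift to a smooth homotopy $\delta$ of $\res(V)$. We have $\delta_0^*A=0$ because $A$ is a wedge form. The Poincar\'e homotopy formula gives
\[
A=d\xi+\int_0^1\iota_{\partial_s}\delta^*dA\;ds,\qquad \xi=\int_0^1\iota_{\partial_s}\delta^*A\;ds .
\]
The forms $A$ and $dA$ are bounded and $|\partial_s\delta_s y|\le C|y|$. So $\xi$ and $A-d\xi$ are $O(|y|)$. In particular $d\xi$ is bounded, so $\xi$ is a smooth stratified function on $V$ with values in the stratified vector fields on $W$. Cut these vector fields off outside a neighborhood of $x_0$, and compose the trivialization with their time-one flows $\exp\xi(y)$. The new connection form is $A-d\xi+O(|y|)=O(|y|)$.

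By continuity in $z$, the new $A$ tends to zero at $x_0$. The coefficients of $\rho S_y$ and $\rho T_z$, with respect to $\rho\nabla$ and $1$, are continuous in $y$ and $z$. So \eqref{model} holds for $S$, and by \eqref{total} it holds for $D$. The horizontal derivatives of the vertical volume density are bounded and contribute only to $R$.
\end{proof}

\subsection{The product formula}
By Proposition \ref{prop:kato}, the following result contains Theorem \ref{thm:dirac}.

\begin{thm}\label{thm:general}
Let $D$ be an unbounded cycle on $\cE_{13}$ given by admissible extensions of operators of the form \eqref{total}. Then $[D]=[S]\otimes[T]$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:CS} to $\chi_1(S)$, $\chi_1(T)$ and $\chi_1(D)$. Norms and positivity in $\cE_{13}$ can be checked over each $z\in X_3$.

\smallskip\noindent
{\bf Step 1}: The connection condition.

By density we may assume that $\xi$ is smooth and compactly supported in $W_\reg\times V\times O$. By \eqref{total} and the Leibniz rule, $DJ_\xi-(-1)^{|\xi|}J_\xi T$ is bounded on test sections, uniformly in $z$. The maps $J_\xi$ and $J_\xi^*$ are bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. The bound therefore extends to the admissible domains, in the weak form required by Lemma \ref{lem:integral} with $\eps=0$. Thus
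\[
\|\chi_L(D)J_\xi-(-1)^{|\xi|}J_\xi\chi_L(T)\|\le C/L .
\]
Modulo compact operators, the operator on the left does not depend on $L$, because $\xi$ has compact support and $\chi_L-\chi_1\in C_0(\mathbb R)$. It is therefore compact, which proves (i).

\smallskip\noindent
{\bf Step 2}: Positivity near a point.

Put
\[
P_L=(\chi_L(S)\hot1)\chi_L(D)+\chi_L(D)(\chi_L(S)\hot1),
\]
and fix $\eps>0$ and $x_0\in X_1$. By Lemma \ref{lem:gauge} and Proposition \ref{prop:freeze} there is a cutoff $\eta$, equal to $1$ on a neighborhood $\Omega$ of $x_0$, such that for large $L$ and all $y,z$
\[
\|\chi_L(S_y)\eta^2-\eta^2\chi_L(S_0)\|\le\eps,\qquad \|\chi_L(D_z)\eta^2-\eta^2\chi_L(D_0)\|\le\eps .
\]
The operator $\chi_L(S)\hot1$ acts pointwise in $y$, and $|\chi_L|\le1$. Hence $\|P_L\eta^2-\eta^2P_L^0\|\le4\eps$ over each $z$. For $u$ supported in $\Omega$ we have $\eta^2u=u$, so \eqref{pos} gives
\begin{equation}\label{local}
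\ip u{P_Lu}\ge\ip u{P_L^0u}-4\eps\|u\|^2\ge-4\eps\|u\|^2 .
\end{equation}

\smallskip\noindent
{\bf Step 3}: The positivity condition.

By density we may assume that $a$ has compact support. Choose finitely many cutoffs $\phi_j$, each supported in a set $\Omega$ as in Step 2, with $\sum\phi_j^2=1$ on the support of $a$. Lemma \ref{lem:integral} with $\eps=0$ gives $\|[P_L,\phi_j]\|\le C/L$. So
\[
aP_La^*=\sum_ja\phi_jP_L\phi_ja^*+O(1/L)\ge-5\eps\|a\|^2
\]
for large $L$, by \eqref{local}.

It remains to see that $a(P_L-P_1)a^*$ is compact. Put $k=\chi_L-\chi_1$. The terms containing $k(D)$ are compact because $a\,k(D)$ is. The other terms are, modulo compact operators, the anticommutator of $\chi_1(D)$ with $a\,k(S)a^*\hot1$. Since $a\,k(S)a^*$ is odd and compact on $\cE_{12}$, the latter operator is a limit of sums of operators $J_\xi J_{\xi'}^*$ with $\xi,\xi'$ of opposite parity. By Step 1 these anticommute with $\chi_1(D)$ modulo compact operators.

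Thus $aP_1a^*\ge-5\eps\|a\|^2$ modulo compact operators for every $\eps>0$, which proves (ii).
\end{proof}

\subsection{The signature operator}
Let $p_{12}$ and $p_{23}$ be oriented bundles with Witt fibers. The fiber of $p_{13}$ is locally a product of Witt spaces and so is Witt \cite[Proposition 9.1.25]{Fri}. Choose adapted metrics $g_{12}$ and $g_{23}$, and a connection patched together by a partition of unity.\footnote{If $W$ is not compact, a device of del Hoyo \cite{dH} makes $g_{13}$ complete. Take a locally finite cover of $X_2$ by relatively compact trivializing sets $V_i$. Multiply $g_{12}$ by a function that is constant along the cones near each stratum, so that the links are unchanged, and so large that over $V_i$ the metric dominates a fixed complete metric on $W$. In each $W\times V_i$ choose a sequence of shells of width one tending to infinity, all these shells being disjoint. Use a partition of unity on $X_1$ for which the connection is the trivial one on each shell. A path of finite length eventually stays over one $V_i$, where it can cross only finitely many shells.}

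\begin{lemma}\label{lem:dR}
The de Rham domain of $g_{13}$ is admissible.
\end{lemma}

\begin{proof}
Cutoffs preserve this domain. So it suffices to show that an element $u$ of it, supported near a point $x_0$, lies in $H^{1/2}$. Work over $z_0$, in the trivialization of Lemma \ref{lem:gauge}. Apply \S\ref{sec:product} to the de Rham operators of the two fibers. They are essentially self-adjoint, hence so is $D_0$. Therefore $D_0=\bar d+\bar d^*$ for the product metric, and this operator satisfies Kato's inequality.

Let $M$ be the endomorphism of forms that expresses the $L^2$ inner product of $g_{13}$ in terms of that of the product metric. Then $|M-1|\le C\operatorname{dist}(\cdot,x_0)$ and $|\nabla M|\le C/\rho$. The two metrics give the same spaces $H^1$ and $H^{1/2}$.

Let $\eta$ be a cutoff equal to $1$ near $x_0$ and supported within distance $\delta$ of it, with $|d\eta|\le C/\delta$. The operator $N=\eta(M-1)$ has norm $O(\delta)$ on $L^2$ and $O(1)$ on $H^1$. By (I1) it has norm $O(\sqrt\delta)$ on $H^{1/2}$. By \eqref{K} and \eqref{easy}, it then has norm $O(\sqrt\delta)$ on $\dom|D_0|^{1/2}$.

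The orthogonal projection $\Pi$ onto the closure of the range of $\bar d$ commutes with $D_0^2$. So for small $\delta$ the Neumann series inverts $1+\Pi N$ both on $L^2$ and on $\dom|D_0|^{1/2}$. If $u$ is supported where $\eta=1$, then $u\in\dom\bar d$ and $Mu\in\dom\bar d^*$. Hence
\[
(1+\Pi N)u=(1-\Pi)u+\Pi Mu\in\dom D_0,
\]
since the first term lies in $\dom\bar d\cap\ker\bar d^*$ and the second in $\ker\bar d\cap\dom\bar d^*$. Thus $u\in\dom|D_0|^{1/2}$, and $u\in H^{1/2}$ by \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
The factor $\ell$ is pointwise linear algebra, as in \cite[Lemma 6]{RW}. Let $n_1,n_2$ be the fiber dimensions. In dimension $n$ the signature module is the spinor module twisted by the dual spin representation $\Delta_n^*$, taken ungraded and of dimension $2^{\lfloor n/2\rfloor}$. Spinor modules are multiplicative, while $\Delta_{n_1+n_2}$ restricts on $\mathrm{Spin}(n_1)\times\mathrm{Spin}(n_2)$ to $\ell$ copies of $\Delta_{n_1}\otimes\Delta_{n_2}$.

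The signature module of $g_{13}$ is therefore $E_{12}^{\oplus\ell}\hot p_{12}^*E_{23}$, compatibly with the direct sum connection. The Levi-Civita connection differs from the latter by a locally bounded term. So the signature operator of $g_{13}$ has the form \eqref{total}, with $S$ the sum of $\ell$ copies of the signature family of $p_{12}$ and $T$ the signature family of $p_{23}$. By Lemma \ref{lem:dR}, Theorem \ref{thm:general} applies and gives the first formula. The second follows from
\[
\ell\,2^{-\lfloor(n_1+n_2)/2\rfloor}=2^{-\lfloor n_1/2\rfloor}\,2^{-\lfloor n_2/2\rfloor}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{ABP} the signature class is computed on the vertical APS domain for every wedge metric. When the three families satisfy the analytic Witt condition, the proof above gives the formula for those classes too, with Proposition \ref{prop:kato} in place of Lemma \ref{lem:dR}. We include the lemma because the two domains can differ for a metric that is not adapted. On the flat cone of angle $4\pi$, the form $d(r^{1/2}e^{i\vartheta/2})$ lies locally in the de Rham domain but not in $r^{1/2}L^2$.
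\end{remark}

\end{document}
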